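\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks]{hyperref}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Limit sets of principal eigenfunctions for elliptic operators with large incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the principal Dirichlet eigenfunction $\varphi_A$ of $-\Delta+Av\cdot\nabla$, with $v$ divergence-free, as the amplitude $A$ goes to infinity, and give a negative answer to the convergence question of Berestycki, Hamel and Nadirashvili. We first prove that the real part of every eigenvalue has a limit, and that when $v$ has first integrals the cluster points of $\varphi_A$ form a continuum in a spherical simplex. Then we construct smooth drifts without first integrals for which the limit set of $\varphi_A^2\D x$ is any given continuum of probability measures on a disc of codimension one. Next we show that every continuum in a simplex of any dimension is the limit set of $\varphi_A$ for a smooth drift vanishing on the boundary. Both constructions work in every smooth bounded domain of dimension at least two. Finally, we show that convergence also fails for polynomial drifts in an analytic domain of $\Real^3$.
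\end{abstract}

\section{Introduction}

The principal eigenpair of an advection-diffusion operator governs the long-time behavior of a substance or a population carried by a flow. The eigenvalue gives the rate of decay, the threshold for persistence and the speed of fronts, while the eigenfunction describes where the surviving mass is located (see, e.g., \cite{CC,BHN,CKRZ,Zlatos} and references therein). Since explicit formulas are rarely available, much of what is known comes from the limit of strong flows.

Let $\Omega\subset\Real^N$, $N\ge2$, be a smooth bounded domain, and let $v$ be a bounded divergence-free vector field on $\Omega$. We consider the problem
\begin{equation}\label{equ:main}
\begin{cases}
-\Delta\varphi_A+Av\cdot\nabla\varphi_A=\lambda_A\varphi_A,\quad \varphi_A>0, & x\in\Omega,\\
\varphi_A=0, & x\in\partial\Omega,
\end{cases}
\end{equation}
with $\int_\Omega\varphi_A^2\D x=1$. A nonzero $w\in H_0^1(\Omega)$ with $v\cdot\nabla w=0$ is called a first integral. Berestycki, Hamel and Nadirashvili \cite{BHN} proved that
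\begin{equation}\label{equ:BHN}
\lim_{A\to+\infty}\lambda_A=\inf\left\{\frac{\int_\Omega|\nabla w|^2\D x}{\int_\Omega w^2\D x}:\ w \text{ is a first integral}\right\},
\end{equation}
the limit being infinite if there is no first integral. Godoy, Gossez and Paczka \cite{GGP} extended their results to indefinite weights and Robin conditions, and Bogdan and Komorowski \cite{BK} to the fractional Laplacian. Liu and Lou \cite{LL} showed that $\lambda_A$ is nondecreasing in $A$. On closed manifolds, relaxation enhancement was characterized in \cite{CKRZ}, and the limit of the spectral gap was found by Franke, Hwang, Pai and Sheu \cite{FHPS} (see also \cite{FS,SW}). For drifts which are not divergence-free, even the principal eigenvalue may fail to converge \cite{BXZZ}.

Much less is known about the eigenfunctions. When first integrals exist, the argument of \cite{BHN} gives convergence to minimizers of \eqref{equ:BHN} along subsequences. The minimizer need not be unique, and the argument does not decide whether the whole family selects one. When there is no first integral, the convergence of the eigenfunctions was posed as an open question in \cite[Section 5]{BHN}. Recently, Guo, Lou and Zhang \cite{GLZ} treated that question for a class of divergence-free gradient drifts. To our knowledge, neither a general convergence theorem nor a counterexample has been given in either case.

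Our aim is to settle the question in both cases. We find that the eigenfunctions need not converge, and that their limit set can be prescribed. By a continuum we mean a nonempty compact connected set. Without first integrals the mass may concentrate, so the natural objects are the probability measures $\varphi_A^2\D x$. We prove that every continuum of probability measures on a closed $(N-1)$-dimensional disc in $\Omega$ is their limit set for some smooth drift without first integrals (Theorem \ref{thm:none}).

With first integrals, the normalized nonnegative minimizers form a spherical simplex, and the limit set of $\varphi_A$ is a continuum in it (Theorem \ref{thm:simplex}). We show that there is no other restriction. In any given $\Omega$, every continuum in a simplex of any dimension occurs for a smooth drift which vanishes to infinite order on $\partial\Omega$ (Theorem \ref{thm:main}). Such a drift cannot in general be compactly supported in $\Omega$, because for compactly supported drifts the eigenfunctions always converge.

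To obtain these results, we first show that the eigenfunctions of one fixed smooth drift can follow the ground states of the Laplacian on a shrinking family of domains. The drift is a sum of ever weaker flows, each of which sweeps away a little more of a stagnation zone. This reduces both problems to the design of nested domains. In the first case we use thin domains, whose thickness acts as a potential (cf. \cite{FrS}). In the second case we use chambers joined by thin necks. Ground states of nearly equal wells are known to be very sensitive to small perturbations \cite{Simon}. The difficulty here is to steer the ground state along an arbitrary path while only removing parts of the domain, and we do so by a fixed point argument for a monotone Schur complement. The successive choice of scales is in the spirit of \cite{AK} and of the nonconvergence examples in \cite{CH,BXZZ}.

It is natural to ask whether stagnation zones, or the lack of analyticity, are the cause of nonconvergence. We show that convergence can fail without either, by means of an explicit family of polynomial drifts of degree six in a domain of $\Real^3$ with analytic boundary (Theorem \ref{thm:poly}). The oscillation there comes from the arithmetic of a rotation number. In contrast with the eigenfunctions, the spectrum always behaves well: for each $k$, the real part of the $k$-th eigenvalue has a limit, which we identify (Theorem \ref{thm:spectrum}). This is a counterpart, for all Dirichlet eigenvalues, of the theorem on the spectral gap in \cite{FHPS}.

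The paper is arranged in the following way. Section \ref{sec:pre} collects basic facts and proves the theorem on shrinking domains. In section \ref{sec:spectrum}, we describe the limiting spectrum and the set of minimizers for a general drift. Sections \ref{sec:none} and \ref{sec:with} deal with drifts without and with first integrals, respectively. The polynomial example is given in section \ref{sec:poly}.

\section{Preliminaries}\label{sec:pre}

This section fixes the notation and records some standard facts. It ends with the approximation theorem on which both constructions rest.

We write $\Vert\cdot\Vert$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2$, and extend functions in $H_0^1$ by zero. The limit set of a family indexed by $[0,\infty)$ is the set of its cluster points as the index goes to infinity. Let $\cV$ be the space of divergence-free fields in $L^\infty(\Omega,\Real^N)$. For $v\in\cV$,
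\begin{equation}\label{equ:skew}
(v\cdot\nabla f,g)=-(f,v\cdot\nabla g),\quad \forall f,g\in H_0^1(\Omega).
\end{equation}
For a smooth function $\Psi$, the field
$$
\nabla^\perp\Psi:=(\partial_N\Psi,0,\cdots,0,-\partial_1\Psi)
$$
is divergence-free.

Let $\lambda(A,v)$ and $\varphi(A,v)$ be the normalized solution of \eqref{equ:main}. By the Krein--Rutman theorem it exists and is unique, and the eigenvalue is algebraically simple. Hence $\varphi$ is continuous from $[0,\infty)\times\cV$ to $L^2(\Omega)$ (see \cite[Section IV.3]{Kato}). By \eqref{equ:skew}, $\Vert\nabla\varphi(A,v)\Vert^2=\lambda(A,v)$. Define
$$
\cI(v):=\{f\in H_0^1(\Omega): v\cdot\nabla f=0\},\quad
\lambda_\infty(v):=\inf\{\Vert\nabla f\Vert^2: f\in\cI(v),\ \Vert f\Vert=1\},
$$
and
$$
\Sigma(v):=\{f\in\cI(v): f\ge0,\ \Vert f\Vert=1,\ \Vert\nabla f\Vert^2=\lambda_\infty(v)\}.
$$
We use $\omega(v)$ to denote the limit set of $\varphi(\cdot,v)$ in $L^2(\Omega)$.

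\begin{theorem}\label{thm:BHN}{\sc(\cite{BHN})}
For any $v\in\cV$ and $A\ge0$, we have $\lambda(A,v)\le\lambda_\infty(v)$. Moreover, $\lambda(A,v)\to\lambda_\infty(v)\in(0,+\infty]$ as $A\to+\infty$.
\end{theorem}

\begin{lemma}\label{lem:compact}
Assume that $v_n\to v$ in $\cV$, $A_n\to+\infty$ and $\lambda(A_n,v_n)\le\Lambda<+\infty$. Then a subsequence of $\varphi(A_n,v_n)$ converges in $L^2(\Omega)$ to some $f\in\cI(v)$ with $f\ge0$, $\Vert f\Vert=1$ and $\Vert\nabla f\Vert^2\le\Lambda$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H_0^1(\Omega)$, so a subsequence converges weakly there and strongly in $L^2(\Omega)$. Dividing the equation by $A_n$ and passing to the limit, we obtain $v\cdot\nabla f=0$.
\end{proof}

The ground state of a domain $Z$ is the positive normalized eigenfunction of its Dirichlet Laplacian. We will often use the following inequality, valid for nonnegative $f$ and $\zeta$ of norm one:
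\begin{equation}\label{equ:angle}
\Vert f-\zeta\Vert^2=2-2(f,\zeta)\le 2\left(1-(f,\zeta)^2\right).
\end{equation}
We also need some classical facts on domain perturbation.

\begin{lemma}\label{lem:domain}{\sc(see, e.g., \cite{Daners})}
Let $Z$ be a bounded open set with Lipschitz boundary. Then $H_0^1(Z)$ consists of the functions in $H^1(\Real^N)$ which vanish a.e.\ outside $Z$. Let $Z_n$ be uniformly bounded open sets such that each compact subset of $Z$ lies in $Z_n$, and each compact subset of $\Real^N\setminus\overline Z$ misses $Z_n$, for all large $n$. Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] Every element of $H_0^1(Z)$ is a strong $H^1$ limit of elements of $H_0^1(Z_n)$, and every weak $H^1$ cluster point of a sequence $f_n\in H_0^1(Z_n)$ belongs to $H_0^1(Z)$.
\item[\rm(ii)] For each $k$, the $k$-th Dirichlet eigenvalue of $Z_n$ converges to that of $Z$.
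\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:path}
Let $X$ be a convex subset of a normed space and let $K\subset\overline X$ be a continuum. Then there is a continuous path $p:[0,\infty)\to X$, affine between consecutive integers, such that $\dist(p(t),K)\to0$ and the limit set of $p$ is $K$.
\end{lemma}

\begin{proof}
Fix a point of $K$. For each $l\ge1$, there is a finite chain in $K$ which starts and ends at that point, has steps shorter than $1/l$, and passes within $1/l$ of every point of $K$. Concatenate these chains, replace the $i$-th point of the resulting sequence by a point of $X$ at distance less than $1/i$, and interpolate linearly.
\end{proof}

Now let $Z(t)$, $t\ge0$, be subdomains of $\Omega$ with principal Dirichlet eigenvalues $\ell(t)$ and ground states $\zeta(t)$, and let $\Psi_t\in C^\infty(\Real^N)$. We assume that
\begin{itemize}
\item[(Z1)] $Z(t')\subset Z(t)$ for $t'\ge t$, the function $\ell$ is continuous, and $\Psi_t=0$ on $Z(t)$.
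\item[(Z2)] There is a continuous function $\gamma>0$ with the following property. If $0\le t_0<\cdots<t_k$ and $\sigma_0,\cdots,\sigma_k>0$, then every nonnegative $f\in\cI\big(\sum_{i=0}^k\sigma_i\nabla^\perp\Psi_{t_i}\big)$ with $\Vert f\Vert=1$ satisfies
$$
\gamma(t_k)\Vert f-\zeta(t_k)\Vert^2\le\Vert\nabla f\Vert^2-\ell(t_k).
$$
\end{itemize}

\begin{theorem}\label{thm:track}
Assume that {\rm(Z1)} and {\rm(Z2)} hold. Then there exist increasing sequences $t_k\to+\infty$ and $A_k\to+\infty$, and numbers $\sigma_k>0$, such that $\Psi=\sum_{k\ge0}\sigma_k\Psi_{t_k}$ converges in $C^\infty(\Real^N)$ and the drift $v=\nabla^\perp\Psi$ satisfies
\begin{equation}\label{equ:track}
\lim_{k\to\infty}\ \sup\left\{\Vert\varphi(A,v)-\zeta(t)\Vert: A_k\le A\le A_{k+1},\ t_k\le t\le t_{k+1}\right\}=0.
\end{equation}
\end{theorem}

\begin{proof}
By subdividing each interval $[n,n+1]$ finely enough, we choose $0=t_0<t_1<\cdots$ such that $t_k\to+\infty$ and
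$$
d_k:=\left(\frac{\ell(t_{k+1})-\ell(t_k)}{\gamma(t_k)}\right)^{1/2}\to0.
$$
Write $v_k=\nabla^\perp\Psi_{t_k}$. For $t\in[t_k,t_{k+1}]$ we have $\zeta(t)\in\cI(v_k)$ and $\ell(t)\le\ell(t_{k+1})$, so (Z2) gives
\begin{equation}\label{equ:zeta}
\Vert\zeta(t)-\zeta(t_k)\Vert\le d_k.
\end{equation}
Set $\sigma_0=1$. Suppose that $\sigma_0,\cdots,\sigma_k$ have been chosen, and let $V_k=\sum_{i=0}^k\sigma_iv_i$.

{\it Claim.} There exist $A_k$ and $\overline\sigma_k>0$ such that
$$
\Vert\varphi(A,V_k+\sigma v_{k+1})-\zeta(t_k)\Vert\le d_k+2^{-k},\quad\forall A\ge A_k,\ 0\le\sigma\le\overline\sigma_k.
$$

Otherwise, the inequality fails along a sequence with $A\to+\infty$ and $\sigma\to0$. All these drifts vanish on $Z(t_{k+1})$, so their principal eigenvalues are at most $\ell(t_{k+1})$ by Theorem \ref{thm:BHN}. Lemma \ref{lem:compact} then yields a nonnegative normalized $f\in\cI(V_k)$ with $\Vert\nabla f\Vert^2\le\ell(t_{k+1})$ and $\Vert f-\zeta(t_k)\Vert>d_k$. This contradicts (Z2), and the claim follows.

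We may assume that $A_k\ge A_{k-1}+1$ if $k\ge1$. By the continuity of $\varphi$, we can choose $\sigma_{k+1}\in(0,\overline\sigma_k]$ so small that
\begin{equation}\label{equ:step}
\max_{0\le A\le A_k}\Vert\varphi(A,V_{k+1})-\varphi(A,V_k)\Vert\le2^{-k},
\end{equation}
and that the $C^k$ norm of $\sigma_{k+1}\Psi_{t_{k+1}}$ on $\{|x|\le k+1\}$ is at most $2^{-k}$. This completes the induction, and the series for $\Psi$ converges in $C^\infty(\Real^N)$.

Let $A\in[A_k,A_{k+1}]$. Summing \eqref{equ:step} over the indices greater than $k$, we obtain $\Vert\varphi(A,v)-\varphi(A,V_{k+1})\Vert\le2^{-k}$. Together with the claim and \eqref{equ:zeta}, this bounds the supremum in \eqref{equ:track} by $2d_k+2^{1-k}$.
\end{proof}

\section{The limiting spectrum}\label{sec:spectrum}

Here we establish the results which hold for every $v\in\cV$. Let $L_A=-\Delta+Av\cdot\nabla$, subject to the Dirichlet condition. Functions are complex valued until the end of the proof of Theorem \ref{thm:spectrum}. Following \cite{CKRZ,FHPS}, we consider the spaces
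$$
E_\mu:=\{f\in H_0^1(\Omega): v\cdot\nabla f=i\mu f\},\quad\mu\in\Real,
$$
which are closed in $H_0^1(\Omega)$. For $h\in L^2(\Omega)$, define $G_\mu h\in E_\mu$ by
$$
(\nabla G_\mu h,\nabla\psi)=(h,\psi),\quad\forall\psi\in E_\mu.
$$
The operator $G_\mu$ is compact, self-adjoint and nonnegative on $L^2(\Omega)$. Let $\Lambda_{\mu,j}$ be the reciprocals of its nonzero eigenvalues, repeated according to multiplicity. These are the eigenvalues of the Dirichlet integral restricted to $E_\mu$.

By \eqref{equ:skew}, the spaces $E_\mu$ are mutually orthogonal in $L^2(\Omega)$. Since $H_0^1(\Omega)$ is compactly embedded in $L^2(\Omega)$, only finitely many pairs $(\mu,j)$ satisfy $\Lambda_{\mu,j}\le R$ for a given $R$. We arrange all the $\Lambda_{\mu,j}$ in one sequence $\Lambda_1\le\Lambda_2\le\cdots$, completed by $+\infty$ if necessary. Note also that \eqref{equ:skew} implies
\begin{equation}\label{equ:cancel}
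(v\cdot\nabla u-i\mu u,\psi)=0,\quad\forall u\in H_0^1(\Omega),\ \psi\in E_\mu.
\end{equation}

The next lemma is a form of the averaging principle for large drift (cf. \cite{FHPS,FS}).

\begin{lemma}\label{lem:resolvent}
For each $\mu\in\Real$, $(L_A-iA\mu)^{-1}\to G_\mu$ in the operator norm of $L^2(\Omega)$ as $A\to+\infty$.
\end{lemma}

\begin{proof}
The inverse exists by the Lax--Milgram theorem. Let $A_n\to+\infty$, let $h_n\to h$ weakly in $L^2(\Omega)$, and set $u_n=(L_{A_n}-iA_n\mu)^{-1}h_n$. Since $\Vert\nabla u_n\Vert^2=\re(h_n,u_n)$, the sequence $u_n$ is bounded in $H_0^1(\Omega)$. Dividing the equation by $A_n$, we see that any weak cluster point lies in $E_\mu$. By \eqref{equ:cancel}, $(\nabla u_n,\nabla\psi)=(h_n,\psi)$ for $\psi\in E_\mu$, so the cluster point is $G_\mu h$. Thus $u_n$ and $G_\mu h_n$ both converge to $G_\mu h$ in $L^2(\Omega)$. As the unit ball of $L^2(\Omega)$ is weakly sequentially compact, the convergence in norm follows.
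\end{proof}

If $L_Au=zu$ and $\Vert u\Vert=1$, then
\begin{equation}\label{equ:range}
\re z=\Vert\nabla u\Vert^2,\quad |\im z|\le A\Vert v\Vert_{L^\infty}\Vert\nabla u\Vert.
\end{equation}
We can therefore list the eigenvalues of $L_A$, with algebraic multiplicity, as $\lambda_1(A),\lambda_2(A),\cdots$ in order of nondecreasing real parts.

\begin{theorem}\label{thm:spectrum}
For any $v\in\cV$ and $k\ge1$, we have $\lim_{A\to+\infty}\re\lambda_k(A)=\Lambda_k$. All these limits are finite if $v$ has a first integral, and all are infinite otherwise.
\end{theorem}

\begin{proof}
Fix $R>0$ different from all $\Lambda_k$, and a small $\epsilon>0$. Consider the discs of radius $\epsilon$ about the points $iA\mu+\Lambda_{\mu,j}$ with $\Lambda_{\mu,j}<R$. For large $A$, distinct discs are disjoint. By Lemma \ref{lem:resolvent} and the stability of isolated eigenvalues (see \cite[Section IV.3]{Kato}), the number of eigenvalues of $L_A$ in each disc equals the multiplicity of $1/\Lambda_{\mu,j}$ for $G_\mu$ when $A$ is large. The limits will follow once we show that, for large $A$, there is no other eigenvalue with real part at most $R$.

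Let $A_n\to+\infty$, $L_{A_n}u_n=z_nu_n$, $\Vert u_n\Vert=1$ and $\re z_n\le R$. By \eqref{equ:range}, along a subsequence, $z_n/A_n\to i\mu$ for some $\mu\in\Real$, and $u_n\to u$ weakly in $H_0^1(\Omega)$ and strongly in $L^2(\Omega)$. Then $u\in E_\mu$ and $\Vert u\Vert=1$, and \eqref{equ:cancel} gives
$$
(\nabla u_n,\nabla\psi)=(z_n-iA_n\mu)(u_n,\psi),\quad\forall\psi\in E_\mu.
$$
Taking $\psi=u$, we find that $z_n-iA_n\mu\to\Vert\nabla u\Vert^2\le R$. Passing to the limit for general $\psi$, we see that $\Vert\nabla u\Vert^2$ is one of the $\Lambda_{\mu,j}$. Hence $z_n$ eventually lies in one of the discs, as required.

If $f\in E_\mu$, then $|f|\in\cI(v)$. So all $E_\mu$ are trivial when $v$ has no first integral. If $f$ is a first integral, then the essential range of $|f|$ is an interval containing $0$. The functions $\min\{|f|,s\}\in E_0$, for small $s>0$, are then linearly independent. Thus $\dim E_0=\infty$ and every $\Lambda_k$ is finite.
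\end{proof}

We now return to real functions and write
$$
\bS_m:=\{a\in\Real^m: |a|=1,\ a_j\ge0,\ 1\le j\le m\}.
$$

\begin{theorem}\label{thm:simplex}
Assume that $v\in\cV$ has a first integral. Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] There exist $w_1,\cdots,w_m\in\Sigma(v)$, with $w_iw_j=0$ for $i\ne j$, such that $\Sigma(v)=\{\sum_{j=1}^m a_jw_j: a\in\bS_m\}$.
\item[\rm(ii)] $\omega(v)$ is a continuum contained in $\Sigma(v)$.
\item[\rm(iii)] If $v$ vanishes near $\partial\Omega$, then $m=1$, and hence $\varphi(A,v)$ converges as $A\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functions $f\in\cI(v)$ with $\Vert\nabla f\Vert^2=\lambda_\infty(v)\Vert f\Vert^2$ form the real eigenspace of $G_0$ for its largest eigenvalue. This space is finite dimensional and stable under $f\mapsto|f|$. A finite dimensional Archimedean vector lattice is lattice isomorphic to $\Real^m$ (see \cite[Chapter II]{Schaefer}), which gives (i).

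(ii) The map $A\mapsto\varphi(A,v)$ is continuous and has relatively compact range in $L^2(\Omega)$, so its limit set is a continuum. The inclusion follows from Theorem \ref{thm:BHN} and Lemma \ref{lem:compact}.

(iii) For small $\delta>0$, the function $f=\min\{\dist(\cdot,\partial\Omega),\delta\}$ belongs to $\cI(v)$, and so does $\psi=f^2/(w_1+\epsilon)$ for any $\epsilon>0$. The Euler--Lagrange equation gives $(\nabla w_1,\nabla\psi)=\lambda_\infty(v)(w_1,\psi)\ge0$. Expanding $\nabla\psi$ and using the Cauchy--Schwarz inequality, we obtain
$$
\Vert f\,\nabla\ln(1+w_1/\epsilon)\Vert\le2\Vert\nabla f\Vert.
$$
Suppose that $m\ge2$. Then both $\{w_1=0\}$ and $\{w_1>0\}$ meet some smooth domain $\Omega'\Subset\Omega$ in sets of positive measure. Since $\ln(1+w_1/\epsilon)$ vanishes on the first set, Poincar\'e's inequality bounds it in $L^2(\Omega')$ independently of $\epsilon$. But it tends to infinity on the second set as $\epsilon\to0$, a contradiction.
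\end{proof}

\section{Drifts without first integrals}\label{sec:none}

This section concerns the measures $\varphi(A,v)^2\D x$ when $\lambda(A,v)\to+\infty$. Let $F\subset\Omega$ be a closed $(N-1)$-dimensional disc. After a rigid motion, we write $x=(x',x_N)$ and $F=\overline D\times\{0\}$, where $D$ is an open ball in $\Real^{N-1}$. Let $\cP(F)$ be the set of probability measures on $F$. Probability measures on $\overline\Omega$ carry the weak topology, which is induced by the norm dual to the bounded Lipschitz norm.

For a positive function $W\in C^1(\overline D)$, define
$$
Z_W:=\{(x',x_N): x'\in D,\ |x_N|<h(x')\},\quad h:=\frac{\pi}{2\sqrt W}.
$$

\begin{lemma}\label{lem:thin}
Let $\nu_1<\nu_2$ be the first two Dirichlet eigenvalues of $-\Delta+W$ on $D$, and let $g$ be its positive normalized eigenfunction. Let $\zeta$ be the ground state of $Z_W$ and $\overline\zeta(x'):=\left(\int\zeta^2\D x_N\right)^{1/2}$. Then, with an absolute constant $C$,
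\begin{equation}\label{equ:thin}
\Vert\overline\zeta-g\Vert_{L^2(D)}^2\le\frac{C}{\nu_2-\nu_1}\max_{\overline D}\frac{|\nabla W|^2}{W^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=h^{-1/2}\cos(\pi x_N/2h)$. Integrating in $x_N$ over $(-h,h)$, we have
$$
\int\chi^2=1,\quad\int\chi\nabla_{x'}\chi=0,\quad\int|\partial_N\chi|^2=W,\quad\int|\nabla_{x'}\chi|^2=c\,\frac{|\nabla W|^2}{W^2}
$$
for an absolute constant $c$. The test function $g\chi\in H_0^1(Z_W)$ thus gives
$$
\Vert\nabla\zeta\Vert^2\le\nu_1+c\max_{\overline D}|\nabla W|^2/W^2.
$$
On the other hand, $\overline\zeta\in H_0^1(D)$, $|\nabla\overline\zeta|^2\le\int|\nabla_{x'}\zeta|^2\D x_N$, and $W\overline\zeta^2\le\int|\partial_N\zeta|^2\D x_N$. It follows that
$$
\Vert\nabla\zeta\Vert^2\ge\int_D\left(|\nabla\overline\zeta|^2+W\overline\zeta^2\right)\D x'\ge\nu_1+(\nu_2-\nu_1)\left(1-(\overline\zeta,g)^2\right).
$$
These two estimates and \eqref{equ:angle} imply \eqref{equ:thin}.
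\end{proof}

\begin{theorem}\label{thm:none}
For any continuum $K\subset\cP(F)$, there exists a divergence-free field $v\in C^\infty(\Real^N,\Real^N)$ without first integrals in $\Omega$ such that the limit set of $\varphi(A,v)^2\D x$ as $A\to+\infty$ is exactly $K$. In particular, for one such field every probability measure on $F$ is a cluster point.
\end{theorem}

\begin{proof}
We first construct the domains and then the drift.

{\it Step 1.} Let $g_*$ be the ground state of $D$. Let $X$ be the set of probability measures $\varrho g_*^2\D x'$ such that $\varrho$ is smooth and positive on $\overline D$ and constant near $\partial D$. This set is convex. Its closure contains all probability densities in $C_c^\infty(D)$, and hence equals $\cP(F)$. Let $\varrho_tg_*^2\D x'$ be the path given by Lemma \ref{lem:path}, and set
$$
g_t:=\sqrt{\varrho_t}\,g_*,\quad W_t:=L(t)+\frac{\Delta g_t}{g_t},
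$$
where the number $L(t)$ is still to be chosen. Since $\varrho_t$ is constant near $\partial D$, the map $t\mapsto\Delta g_t/g_t$ is locally Lipschitz with values in $C^1(\overline D)$.

The positive function $g_t$ is the principal eigenfunction of $-\Delta+W_t$. Neither $\nabla W_t$ nor the gap $\nu_2-\nu_1$ of this operator depends on $L(t)$, and the gap is positive and continuous in $t$. We can therefore choose a continuous function $L$, so large and so rapidly increasing that the following properties hold:
\begin{itemize}
\item $W_t$ is positive and nondecreasing in $t$, and $\min_{\overline D}W_t\to+\infty$;
\item the closure of $Z_{W_0}$ lies in $\Omega$;
\item the right-hand side of \eqref{equ:thin} with $W=W_t$ tends to zero as $t\to+\infty$.
\end{itemize}
Let $Z(t)=Z_{W_t}$. These Lipschitz domains decrease, and their closures intersect in $F$. Their first two eigenvalues $\ell(t)<\ell_2(t)$ are continuous by Lemma \ref{lem:domain}. By Lemma \ref{lem:thin}, the limit set of $\zeta(t)^2\D x$ is $K$.

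{\it Step 2.} Choose a nonnegative $\beta_t\in C^\infty(\Real^N)$ whose zero set is $\overline{Z(t)}$, and let
$$
\Psi_t(x',x_N):=\int_0^{x_N}\beta_t(x',s)\D s.
$$
Then $\Psi_t=0$ on $Z(t)$, so (Z1) holds. For any $V\in\cV$ with first component $V^1$ and any $f\in\cI(V)$, applying \eqref{equ:skew} to $f$ and $x_1f$ gives
\begin{equation}\label{equ:sweep}
\int_\Omega V^1f^2\D x=0.
\end{equation}
If $V=\sum_{i=0}^k\sigma_i\nabla^\perp\Psi_{t_i}$ is as in (Z2), then $V^1=\sum_{i=0}^k\sigma_i\beta_{t_i}$ is nonnegative, and positive outside $\overline{Z(t_k)}$. Hence $\cI(V)=H_0^1(Z(t_k))$, and by \eqref{equ:angle}, (Z2) holds with $\gamma=(\ell_2-\ell)/2$.

Let $v$ be given by Theorem \ref{thm:track}. Its first component is nonnegative, and positive outside the null set $F$. By \eqref{equ:sweep}, $v$ has no first integral. Since $\Vert\varphi^2-\zeta^2\Vert_{L^1}\le2\Vert\varphi-\zeta\Vert$, it follows from \eqref{equ:track} that $\varphi(A,v)^2\D x$ and $\zeta(t)^2\D x$ have the same limit set.
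\end{proof}

The drift in Theorem \ref{thm:none} crosses $\partial\Omega$. This cannot be avoided when $N=2$, since for a smooth planar drift tangent to the boundary, suitable functions of the stream function are first integrals.

\section{Drifts with first integrals}\label{sec:with}

In this section, we prove the converse of Theorem \ref{thm:simplex}(i) and (ii). We start by describing the domains.

Fix $m\ge2$. Write $x=(x_1,y)$, and let $B$ be the unit ball of $\Real^{N-1}$, with principal Dirichlet eigenvalue $\kappa$. After a translation and a dilation, which only multiplies $A$ by a constant, we may assume that $[0,2m-1]\times\overline B\subset\Omega$. The first eigenvalue of $(0,1)\times B$ is $\lambda_*:=\pi^2+\kappa$. We denote the second one by $\lambda_*+3\beta$, where $\beta>0$.

For $b\in[0,\beta]^m$, let $r_b$ be the continuous function on $[0,2m-1]$ which equals $(1+b_j/\kappa)^{-1/2}$ on $[2j-2,2j-1]$ and is affine on each $[2j-1,2j]$. For $0\le\epsilon\le1/2$, define
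$$
Z_{\epsilon,b}:=\bigcup_{j=1}^m\{2j-2<x_1<2j-1,\ |y|<r_b(x_1)\}\ \cup\ \{0<x_1<2m-1,\ |y|<\epsilon r_b(x_1)\}.
$$
This is a Lipschitz open set, which shrinks when $\epsilon$ decreases or some $b_j$ increases. It is connected for $\epsilon>0$. For $\epsilon=0$ it consists of $m$ cylinders with principal eigenvalues $\lambda_*+b_j$.

Choose a positive integer $n$ with $\pi^2n^2\ge\lambda_*+2\beta$, and let
$$
\Pi:=\{x: x_N=0\}\cup\{x: nx_1\in\mathbb Z\}.
$$
The following lemma shows that narrow vortices carry the Dirichlet condition from $\partial\Omega$ to $\partial Z_{\epsilon,b}$.

\begin{lemma}\label{lem:vortex}
Let $Z=Z_{\epsilon,b}$, and let $\Psi\in C^\infty(\Real^N)$ be nonnegative with $\{\Psi>0\}=\Omega\setminus(\overline Z\cup\Pi)$. Then every $f\in\cI(\nabla^\perp\Psi)$ satisfies
\begin{equation}\label{equ:vortex}
f\one_Z\in H_0^1(Z)\quad\text{and}\quad\int_{\Omega\setminus Z}|\nabla f|^2\D x\ge\pi^2n^2\int_{\Omega\setminus Z}f^2\D x.
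\end{equation}
\end{lemma}

\begin{proof}
By treating the positive and negative parts separately, we may assume that $f\ge0$. Let $P$ be a plane obtained by fixing $x_2,\cdots,x_{N-1}$ (so $P=\Real^2$ if $N=2$). For almost every such plane, the restriction of $f$ belongs to $H_0^1(\Omega\cap P)$ and satisfies $\nabla^\perp\Psi\cdot\nabla f=0$. We work in one of these planes. The set $P\setminus(\overline Z\cup\Pi)$ is a disjoint union of half-strips
$$
S=\{i/n<x_1<(i+1)/n,\ \pm x_N>g(x_1)\}
$$
with $g\ge0$ continuous.

{\it Claim.} $f\one_S\in H_0^1(S)$ for every such half-strip.

We consider the sign $+$, the other case being symmetric. Let $O$ be a component of $S\cap\Omega$, so that $\Psi>0$ in $O$ and $\Psi=0$ on $\partial O$. Fix $p\in O$. By Sard's theorem, almost every $c\in(0,\Psi(p))$ is a regular value of $\Psi|_P$. For such $c$, the component of $\{\Psi>c\}$ containing $p$ has as its outer boundary a smooth Jordan curve $\Gamma_c\subset O$. Let $G_c$ be the region enclosed by $\Gamma_c$. Since $S$ is simply connected, $G_c\subset S$. As $c$ decreases to zero, $G_c$ increases to a bounded open set $G$ with $O\subset G\subset S$.

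A neighborhood of $\Gamma_c$ is filled with periodic orbits of $\nabla^\perp\Psi$, and there $f$ is an $H^1$ function of $\Psi$ alone. Thus $f$ has a constant trace $f_c$ on $\Gamma_c$, and $(f-f_c)\one_{G_c}\in H_0^1(G_c)$ has gradient $\one_{G_c}\nabla f$. By Poincar\'e's inequality, $f_c$ remains bounded as $c\to0$. If $f_0$ is a cluster value, then
$$
\tilde f:=(f-f_0)\one_G\in H_0^1(G).
$$

For $x_1$ in the projection of $O$, let $q=\sup\{x_N:(x_1,x_N)\in O\}$. The point $(x_1,q)$ lies in $S\cap\partial O$, and hence not in $\Omega$. The closed ray going upwards from it misses every $\Gamma_c$, so the point does not lie in $G$ either. For almost every $x_1$, the restrictions of $f$ and $\tilde f$ to the vertical line have continuous representatives which vanish outside $\Omega$ and $G$, respectively. Both vanish at $(x_1,q)$, while their difference equals $f_0$ at points of $O$ arbitrarily close to it. Therefore $f_0=0$, and $f\one_G\in H_0^1(S)$.

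The countably many sets $G$ arising from the components $O$ cover $S\cap\Omega$. The maxima of finitely many of the functions $f\one_G$ are bounded in $H_0^1(S)$ and increase to $f\one_S$. This proves the claim.

As $S$ has width $1/n$, the claim gives $\int_S|\partial_1f|^2\ge\pi^2n^2\int_Sf^2$. Summing over $S$ and integrating over the planes, we obtain the inequality in \eqref{equ:vortex}. The claim also shows that $\partial_i(f\one_Z)=\one_Z\partial_if$ in the sense of distributions on $\Real^N$ for $i=1$ and $i=N$. By Green's formula, the trace of $f$ on $\partial Z$ satisfies $f\nu_1=f\nu_N=0$, where $\nu$ is the unit normal. We have $\nu_1=\pm1$ on the faces orthogonal to the $x_1$-axis, and $\nu_N\ne0$ almost everywhere on the rest of $\partial Z$. So the trace vanishes, and $f\one_Z\in H_0^1(Z)$.
\end{proof}

Next we reduce the eigenvalue problem on $Z_{\epsilon,b}$ to an $m\times m$ system. Let $H_\epsilon:=H_0^1(Z_{\epsilon,0})$. The map
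$$
(U_bu)(x_1,y):=r_b(x_1)^{-(N-1)/2}\,u\big(x_1,y/r_b(x_1)\big)
$$
preserves the $L^2$ norm and sends $H_\epsilon$ onto $H_0^1(Z_{\epsilon,b})$. Set
$$
q_b(u):=\Vert\nabla U_bu\Vert^2=\int\left(\Big|\partial_1u-\frac{r_b'}{r_b}\Big(y\cdot\nabla_yu+\frac{N-1}{2}u\Big)\Big|^2+\frac{|\nabla_yu|^2}{r_b^2}\right)\D x.
$$
These forms on $H_{1/2}$ depend smoothly on $b$ and are uniformly equivalent to $\Vert\nabla u\Vert^2$. We use the same symbol for a quadratic form and its bilinear form. Let $e_j$ be the ground state of $(2j-2,2j-1)\times B$, and let $H_\epsilon^\perp$ be the set of $u\in H_\epsilon$ with $(u,e_j)=0$ for all $j$. Then
\begin{equation}\label{equ:cells}
\begin{aligned}
&q_b(e_j,u)=(\lambda_*+b_j)(e_j,u), &&\forall u\in H_0,\\
&q_b(u)\ge\Vert\nabla u\Vert^2\ge(\lambda_*+3\beta)\Vert u\Vert^2, &&\forall u\in H_0^\perp.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:coercive}
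There exist $\epsilon_0\in(0,1/2]$ and $c_0>0$ such that $\sum_{j=1}^m|(u,e_j)|\ge c_0\Vert u\Vert$ whenever $u\in H_{\epsilon_0}$, $b\in[0,\beta]^m$ and $q_b(u)\le(\lambda_*+2\beta)\Vert u\Vert^2$.
\end{lemma}

\begin{proof}
Otherwise, we take normalized counterexamples with $\epsilon_0=c_0\to0$. By Lemma \ref{lem:domain}, a weak cluster point $u$ lies in $H_0^\perp$. It has norm one and satisfies $q_b(u)\le\lambda_*+2\beta$ for some $b$, contrary to \eqref{equ:cells}.
\end{proof}

For $z=(b,\mu)\in\Theta:=[0,\beta]^{m+1}$, let
$$
Q_z(u):=q_b(u)-(\lambda_*+\mu)\Vert u\Vert^2.
$$
By Lemma \ref{lem:coercive}, $Q_z\ge\beta(\lambda_*+2\beta)^{-1}q_b$ on $H_{\epsilon_0}^\perp$. For $a\in\Real^m$, write $e_a=\sum_ja_je_j$. For $\epsilon\le\epsilon_0$, the functional $h\mapsto Q_z(e_a+h)$ then has a unique minimizer $h=h(\epsilon,z,a)$ in $H_\epsilon^\perp$. It is linear in $a$ and is characterized by
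\begin{equation}\label{equ:EL}
Q_z(e_a+h,\psi)=0,\quad\forall\psi\in H_\epsilon^\perp.
\end{equation}
Since $Q_z(e_a)=\sum_j(b_j-\mu)a_j^2$, we define a symmetric matrix $E(\epsilon,z)$ by
\begin{equation}\label{equ:E}
Q_z(e_a+h)=\sum_{j=1}^m(b_j-\mu)a_j^2+a\cdot E(\epsilon,z)a,\quad\forall a\in\Real^m.
\end{equation}
Below, $|\cdot|$ denotes the Euclidean operator norm on matrices, and $|\cdot|_\infty$ the maximum norm on $\Real^{m+1}$.

\begin{lemma}\label{lem:E}
The following statements hold for $\epsilon\in[0,\epsilon_0]$ and $z,z'\in\Theta$:
\begin{enumerate}
\item[\rm(i)] $E(\epsilon,z)$ is continuous in $\epsilon$, and $E(\epsilon',z)-E(\epsilon,z)$ is positive semidefinite if $\epsilon'\le\epsilon$.
\item[\rm(ii)] There is a nondecreasing function $\eta$, with $\eta(\epsilon)\to0$ as $\epsilon\to0$, such that
$$
|E(\epsilon,z)|\le\eta(\epsilon),\quad|E(\epsilon,z')-E(\epsilon,z)|\le\eta(\epsilon)|z'-z|_\infty,\quad\Vert h(\epsilon,z,a)\Vert\le\eta(\epsilon)|a|.
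$$
\item[\rm(iii)] If $a\ne0$ and $(b_j-\mu)a_j+(E(\epsilon,z)a)_j=0$ for all $j$, then $U_b(e_a+h)$ is a Dirichlet eigenfunction of $Z_{\epsilon,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The minimum in \eqref{equ:E} cannot decrease when the space shrinks. Lemma \ref{lem:domain}(i) applies to the spaces $H_\epsilon$. It also applies to $H_\epsilon^\perp$, as one sees by subtracting the components along $e_j\in H_0$. The functional is strongly continuous, weakly lower semicontinuous and coercive on $H_{\epsilon_0}^\perp$, so its minimum is continuous in $\epsilon$.

(ii) Let $\epsilon_l\to0$, $z_l\to z$ and $a_l\to a$, and let $h_l$ be the corresponding minimizers. By \eqref{equ:EL},
$$
Q_{z_l}(h_l)=-Q_{z_l}(e_{a_l},h_l).
$$
Thus $h_l$ is bounded in $H^1$. Its weak cluster points lie in $H_0^\perp$, on which $Q_z(e_a,\cdot)$ vanishes by \eqref{equ:cells}. Hence $Q_{z_l}(h_l)\to0$. This shows that $h\to0$ in $H^1$ as $\epsilon\to0$, uniformly for $z\in\Theta$ and $|a|=1$. For fixed $\epsilon$, the solution of the coercive problem \eqref{equ:EL} depends smoothly on $z$. Differentiating \eqref{equ:E} and using \eqref{equ:EL}, we have
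$$
a\cdot Ea=Q_z(e_a+h)-Q_z(e_a),\quad a\cdot(\partial_zE)a=(\partial_zQ_z)(e_a+h)-(\partial_zQ_z)(e_a).
$$
Both expressions are bounded, and tend to zero uniformly as $\epsilon\to0$. This gives (ii).

(iii) Polarizing \eqref{equ:E} and using \eqref{equ:EL}, we obtain $Q_z(e_a+h,e_j)=(b_j-\mu)a_j+(Ea)_j=0$ for all $j$. Together with \eqref{equ:EL}, this shows that $Q_z(e_a+h,\cdot)$ vanishes on $H_\epsilon$.
\end{proof}

Let $b^\infty:=(\beta/2,\cdots,\beta/2)$, and let $w_j:=U_{b^\infty}e_j$ be the ground states of the $m$ congruent cylinders which form $Z_{0,b^\infty}$. The next result is the key step of the construction.

\begin{lemma}\label{lem:steer}
Let $a:[0,\infty)\to\bS_m$ be locally Lipschitz, with $a_j(t)>0$ for all $j$ and $t$. Then there exist a continuous nonincreasing function $\epsilon(t)>0$ with limit zero, and a continuous componentwise nondecreasing function $b(t)\in[0,\beta]^m$ with limit $b^\infty$, such that the ground state $\zeta(t)$ of $Z_{\epsilon(t),b(t)}$ satisfies
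$$
\lim_{t\to+\infty}\Big\Vert\zeta(t)-\sum_{j=1}^ma_j(t)w_j\Big\Vert=0.
$$
\end{lemma}

\begin{proof}
Let $s(t):=2\sum_j1/a_j(t)$. Define a linear map $T_t$ from symmetric matrices to $\Real^{m+1}$ by
$$
(T_tM)_j:=s(t)\tr M-\frac{(Ma(t))_j}{a_j(t)},\quad1\le j\le m,\qquad(T_tM)_{m+1}:=s(t)\tr M.
$$
If $M$ is positive semidefinite, then $|(Ma(t))_j|\le\tr M$, and hence
\begin{equation}\label{equ:T}
\tfrac12s(t)\tr M\le(T_tM)_j\le\tfrac32s(t)\tr M,\quad1\le j\le m+1.
\end{equation}
For each integer $k\ge0$, let $C_k$ bound both the norm of $T_t$ and the Lipschitz constant of $t\mapsto T_t$ on $[k,k+1]$. Choose a continuous nonincreasing $\epsilon(t)\in(0,\epsilon_0]$, tending to zero so fast that $\eta_k:=\eta(\epsilon(k))$ satisfies
\begin{equation}\label{equ:eta}
C_k\eta_k\le\min\Big\{\frac14,\frac{\beta e^{-k-1}}{16}\Big\},\quad\eta_k<c_0\min_{1\le j\le m}\ \min_{k\le t\le k+1}a_j(t).
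\end{equation}
Let $\theta(t):=\beta/2-\beta e^{-t}/4$ and $\one:=(1,\cdots,1)$. The proof has three steps.

{\it Step 1. Definition of $b(t)$.} By Lemma \ref{lem:E}(ii) and \eqref{equ:eta}, the map
$$
z\mapsto\theta(t)\one+T_tE(\epsilon(t),z)
$$
sends $\Theta$ into itself and is a contraction with constant $1/4$. Let $z(t)=(b(t),\mu(t))$ be its fixed point. By \eqref{equ:eta}, $b(t)\to b^\infty$. Subtracting the last equation from the $j$-th one, we obtain
\begin{equation}\label{equ:balance}
(b_j(t)-\mu(t))a_j(t)+\big(E(\epsilon(t),z(t))a(t)\big)_j=0,\quad1\le j\le m.
\end{equation}

{\it Step 2. Monotonicity and continuity.} Let $k\le t<t'\le k+1$. We write $\epsilon,z,\theta$ for the values at $t$, and $\epsilon',z',\theta'$ for those at $t'$. The matrix $M:=E(\epsilon',z)-E(\epsilon,z)$ is positive semidefinite, and
$$
z'-z=(\theta'-\theta)\one+T_tM+(T_{t'}-T_t)E(\epsilon',z')+T_t\big(E(\epsilon',z')-E(\epsilon',z)\big).
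$$
Since $\theta'-\theta\ge\beta e^{-k-1}(t'-t)/4$, the third term has norm at most $C_k\eta_k(t'-t)\le(\theta'-\theta)/4$. Set
$$
d:=\theta'-\theta+s(t)\tr M.
$$
By \eqref{equ:T}, each component of the sum of the first three terms lies in $[d/2,3d/2]$. The fourth term has norm at most $|z'-z|_\infty/4$. It follows first that $|z'-z|_\infty\le2d$, and then that
$$
z_j'-z_j\ge\frac d2-\frac{2d}{4}=0,\quad1\le j\le m+1.
$$
By Lemma \ref{lem:E}(i) and (ii), $E$ is uniformly continuous on $[0,\epsilon_0]\times\Theta$. So $d\to0$ as $t'-t\to0$, and $z(t)$ is continuous.

{\it Step 3. Identification of the ground state.} Let $t\in[k,k+1]$ and $u=e_{a(t)}+h(\epsilon(t),z(t),a(t))$. By \eqref{equ:balance} and Lemma \ref{lem:E}(iii), $U_{b(t)}u$ is an eigenfunction of $Z_{\epsilon(t),b(t)}$. The function $\xi=U_{b(t)}^{-1}\zeta(t)$ is nonnegative, has norm one, and satisfies $q_{b(t)}(\xi)\le q_{b(t)}(e_1)\le\lambda_*+\beta$. Lemma \ref{lem:coercive} and \eqref{equ:eta} then yield
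$$
(u,\xi)\ge c_0\min_ja_j(t)-\eta_k>0.
$$
An eigenfunction which is not orthogonal to the ground state is a multiple of it. Thus $\zeta(t)=U_{b(t)}u/\Vert u\Vert$. Since $\Vert u-e_{a(t)}\Vert\le\eta_k\to0$ and $U_{b(t)}e_j\to w_j$ in $L^2$, the conclusion follows.
\end{proof}

We can now characterize the possible limit sets.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\Real^N$, $N\ge2$, be any smooth bounded domain, let $m\ge1$, and let $K\subset\bS_m$ be any continuum. Then there exist a divergence-free field $v\in C^\infty(\Real^N,\Real^N)$ vanishing outside $\Omega$, and functions $w_1,\cdots,w_m$ with disjoint supports, such that
$$
\Sigma(v)=\Big\{\sum_{j=1}^ma_jw_j: a\in\bS_m\Big\}\quad\text{and}\quad\omega(v)=\Big\{\sum_{j=1}^ma_jw_j: a\in K\Big\}.
$$
\end{theorem}

\begin{proof}
For $m=1$ we take $v=0$, so let $m\ge2$. We apply Lemma \ref{lem:path} in the open positive orthant of $\Real^m$ and divide the path by its length. This gives a path $a(t)$ as in Lemma \ref{lem:steer} whose limit set is $K$. Let $Z(t)=Z_{\epsilon(t),b(t)}$ be the domains given by that lemma. They decrease in $t$, their first two eigenvalues $\ell(t)<\ell_2(t)$ are continuous by Lemma \ref{lem:domain}, and $\ell(t)\le\lambda_*+\beta$. Choose nonnegative $\Psi_t\in C^\infty(\Real^N)$ with
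$$
\{\Psi_t>0\}=\Omega\setminus(\overline{Z(t)}\cup\Pi).
$$
Then (Z1) holds.

Let $t_i$, $\sigma_i$ and $f$ be as in (Z2). The function $\sum_{i=0}^k\sigma_i\Psi_{t_i}$ satisfies the assumption of Lemma \ref{lem:vortex} with $Z=Z(t_k)$. Therefore,
$$
\Vert\nabla f\Vert^2\ge\ell(t_k)(f,\zeta(t_k))^2+\min\{\ell_2(t_k),\lambda_*+2\beta\}\left(1-(f,\zeta(t_k))^2\right).
$$
By \eqref{equ:angle}, (Z2) holds with $\gamma=\frac12\min\{\ell_2-\ell,\beta\}$.

Let $v=\nabla^\perp\Psi$ be given by Theorem \ref{thm:track}. The formula for $\omega(v)$ follows from \eqref{equ:track} and Lemma \ref{lem:steer}. The intersection of the sets $\overline{Z(t_k)}$ is the union of $\overline{Z_{0,b^\infty}}$ and a segment of the $x_1$-axis, and this segment lies in $\Pi$. Hence $\Psi\ge0$ and
$$
\{\Psi>0\}=\Omega\setminus(\overline{Z_{0,b^\infty}}\cup\Pi).
$$
In particular, $v$ vanishes outside $\Omega$ and on $Z_{0,b^\infty}$. Since $\lambda_*+\beta/2<\pi^2n^2$, Lemma \ref{lem:vortex} with $Z=Z_{0,b^\infty}$ shows that $\lambda_\infty(v)=\lambda_*+\beta/2$ and that the minimizers are the linear combinations of $w_1,\cdots,w_m$. This gives the formula for $\Sigma(v)$.
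\end{proof}

Taking $K=\bS_m$, we see that every normalized nonnegative minimizer can be a cluster point. Taking $K$ to be a single point, we see that a limit, when it exists, can be any point of the simplex.

\section{A polynomial example}\label{sec:poly}

We finally show that nonconvergence occurs with analytic data. Let $N=3$, $x=(x_1,x_2,z)$, and
$$
s:=x_1^2+x_2^2,\quad P:=s-1,\quad Q:=s(z^2-1).
$$
For $\alpha\in\Real$, consider the polynomial field
\begin{equation}\label{equ:poly}
v_\alpha:=\big(-zQx_1-2\alpha szx_2,\ \ -zQx_2+2\alpha szx_1,\ \ P+(z^2-1)Q\big).
\end{equation}
The first two components contribute $-4zQ$ to the divergence and the third contributes $4zQ$, so $v_\alpha$ is divergence-free.

Write $P+iQ=\rho e^{i\theta_1}$ and $x_1+ix_2=\sqrt s\,e^{i\theta_2}$, with $\theta=(\theta_1,\theta_2)\in\mathbb T^2=(\Real/2\pi\mathbb Z)^2$. Along the orbits of $v_\alpha$ we have $\dot P=-2szQ$ and $\dot Q=2szP$, so that
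\begin{equation}\label{equ:angles}
\dot\rho=0,\quad\dot\theta_1=2sz,\quad\dot\theta_2=2\alpha sz.
\end{equation}
If $\rho<1/\sqrt2$, then $s=1+P>0$ and $z^2=(1+P+Q)/(1+P)>0$. The set $\{\rho<1/\sqrt2\}$ thus consists of two solid tori, exchanged by the reflection $z\mapsto-z$, and $(P,Q,\theta_2)$ are analytic coordinates on each of them. The group $\mathbb T^2$ acts on each torus by translation of $\theta$.

Let $T^\pm:=\{\rho<1/2,\ \pm z>0\}$, and let $B_R$ be the smallest open ball about the origin which contains $T^\pm$. Then
$$
R^2=\max_{\rho\le1/2}\Big(2+P+\frac{Q}{1+P}\Big)>\frac52.
$$
For $\tau\in\mathbb T^2$ and a small $r>0$, define
$$
O^\pm(\tau):=\{\pm z>0,\ (\rho-1/2)^2+\dist(\theta,\tau)^2\le r^2\}.
$$
Let $\tau_+=(\pi,0)$ and $\tau_-=(0,\pi)$, and set
\begin{equation}\label{equ:holes}
\Omega:=B_R\setminus\big(O^+(0)\cup O^+(\tau_+)\cup O^-(0)\cup O^-(\tau_-)\big).
\end{equation}
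At the centers of the four holes, $|x|^2$ equals $5/2$ or $3/2$. We fix $r$ so small that the holes are disjoint and lie in $B_R\cap\{0<\rho<1/\sqrt2\}$. Then $\Omega$ is a domain with real analytic boundary, independent of $\alpha$.

Let $H$ be the closure of the subgroup $\{(t,\alpha t):t\in\Real\}$ of $\mathbb T^2$, and define
$$
\delta(\theta):=\big(\max\{r^2-\dist(\theta,H)^2,0\}\big)^{1/2},
$$
$$
D^\pm:=\big\{x\in T^\pm:\rho<1/2-\max\{\delta(\theta),\delta(\theta-\tau_\pm)\}\big\}.
$$
The sets $D^\pm$ are $H$-invariant subdomains of $\Omega$. They are obtained by removing from $T^\pm$ all $H$-translates of the holes.

\begin{lemma}\label{lem:poly:integrals}
$\cI(v_\alpha)$ is the space of $H$-invariant functions in $H_0^1(D^+\cup D^-)$.
\end{lemma}

\begin{proof}
Such functions belong to $\cI(v_\alpha)$ by \eqref{equ:angles}. For the converse we need the following fact.

{\it Claim.} Every orbit on which $\rho^2>1/4$ and $\rho^2\notin\{1/2,1\}$ leaves $\overline{B_R}$.

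In the half-plane $\{(s,z):s>0\}$, the motion is given by $\dot s=-\frac12\partial_zI$ and $\dot z=\frac12\partial_sI$, where
$$
I=\rho^2=(s-1)^2+s^2(z^2-1)^2.
$$
The critical points of $I$ there are the minima $(1,\pm1)$, where $I=0$, and the saddle $(1/2,0)$, where $I=1/2$. Moreover, $I=1$ on $\{s=0\}$. Suppose that the orbit stays in $\overline{B_R}$. Its projection then stays in a compact part of a regular level set in the half-plane, and is therefore a closed curve. By convexity, the open region $U$ enclosed by this curve lies in $\{s>0,\ s+z^2<R^2\}$. It contains a local extremum of $I$, and hence one of the points $(1,\pm1)$. The corresponding connected set $\{\rho\le1/2,\ \pm z>0\}$ does not meet the curve, so it lies in $U$. This contradicts the choice of $R$ and proves the claim.

Let $f\in\cI(v_\alpha)$. Its extension by zero satisfies $v_\alpha\cdot\nabla f=0$ in $\Real^3$, and so is invariant under the local flow. By the claim, $f=0$ a.e.\ outside $T^+\cup T^-$. Since $sz\ne0$ on $T^\pm$, \eqref{equ:angles} shows that $f$ is invariant there under the translations by $(t,\alpha t)$, and hence under $H$. As $f$ vanishes on the holes, it vanishes a.e.\ outside $D^+\cup D^-$. On each torus, the functions $f(cP,cQ,\theta_2)$ with $c>1$ have compact support in $D^\pm$ and converge to $f$ in $H^1$ as $c\to1$. Thus $f\in H_0^1(D^+\cup D^-)$.
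\end{proof}

Let $\ell^\pm$ be the minimum of $\Vert\nabla f\Vert^2$ over the $H$-invariant functions $f\in H_0^1(D^\pm)$ with $\Vert f\Vert=1$.

\begin{lemma}\label{lem:poly:compare}
Each of the minima $\ell^\pm$ is attained by a unique nonnegative function $w_\pm$. Furthermore, the following statements hold, with $p/q$ in lowest terms:
\begin{enumerate}
\item[\rm(i)] If $\alpha$ is irrational, then $\ell^+=\ell^-$.
\item[\rm(ii)] If $\alpha=p/q$ with $p$ even, then $\ell^+<\ell^-$.
\item[\rm(iii)] If $\alpha=p/q$ with $q$ even, then $\ell^+>\ell^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $T^+$ and $T^-$ by the reflection, which is an isometry and preserves the coordinates $\xi=(P,Q,\theta_2)$. In these coordinates,
$$
\Vert\nabla f\Vert^2=\int\mathsf a(\xi)\nabla_\xi f\cdot\nabla_\xi f\D\xi,\quad\Vert f\Vert^2=\int\mathsf m(\xi)f^2\D\xi,
$$
where $\mathsf a$ is smooth and uniformly positive definite, and $\mathsf m$ is smooth and positive. Averaging these two forms over the action of $H$, we obtain $H$-invariant forms of the same type. They agree with the original ones on $H$-invariant functions. The principal Dirichlet eigenvalue of the averaged problem on the connected set $D^\pm$ is simple, so its positive eigenfunction is $H$-invariant. Hence this eigenvalue is $\ell^\pm$, and the uniqueness of $w_\pm$ follows.

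If $\alpha$ is irrational, then $H=\mathbb T^2$ and $D^+=D^-$, which gives (i). If $\alpha=p/q$, then $H=\{(qt,pt):t\in\Real\}$ is a circle whose only element of order two is $(q\pi,p\pi)$. In case (ii), this means that $\tau_+\in H$ and $\tau_-\notin H$. Thus
$$
D^+=\{\rho<1/2-\delta(\theta)\}\supset D^-.
$$
Since $\delta(\tau_-)<r=\delta(0)$, the difference $D^+\setminus D^-$ has interior points. The strict monotonicity of the principal eigenvalue with respect to the domain yields $\ell^+<\ell^-$. In case (iii), the roles of the two signs are exchanged.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $v_\alpha$ and $\Omega$ be given by \eqref{equ:poly} and \eqref{equ:holes}. For every $\alpha$ in a dense $G_\delta$ subset of $\Real$, we have
$$
\omega(v_\alpha)=\Sigma(v_\alpha)=\{a_1w_++a_2w_-: a\in\bS_2\}.
$$
In particular, $\varphi(A,v_\alpha)$ does not converge as $A\to+\infty$.
\end{theorem}

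\begin{proof}
The function $M(A,\alpha):=\int_{T^+}\varphi(A,v_\alpha)^2\D x$ is continuous. So for each $k\ge1$, the sets
$$
\begin{aligned}
\mathcal O_k^+&:=\{\alpha: M(A,\alpha)>1-1/k\text{ for some }A>k\},\\
\mathcal O_k^-&:=\{\alpha: M(A,\alpha)<1/k\text{ for some }A>k\}
\end{aligned}
$$
are open. If $\alpha$ is as in Lemma \ref{lem:poly:compare}(ii), then $\Sigma(v_\alpha)=\{w_+\}$ by Lemma \ref{lem:poly:integrals}, and Theorem \ref{thm:simplex} gives $M(A,\alpha)\to1$. Likewise, $M(A,\alpha)\to0$ if $\alpha$ is as in Lemma \ref{lem:poly:compare}(iii). Both kinds of rational numbers are dense, and hence so are all the sets $\mathcal O_k^\pm$. By Baire's theorem, the irrational numbers which belong to all of them form a dense $G_\delta$ set.

For such an $\alpha$, Lemmas \ref{lem:poly:integrals} and \ref{lem:poly:compare}(i) show that $\Sigma(v_\alpha)$ is the stated arc. Since
$$
\liminf_{A\to+\infty}M(A,\alpha)=0\quad\text{and}\quad\limsup_{A\to+\infty}M(A,\alpha)=1,
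$$
the set $\omega(v_\alpha)$ contains both endpoints $w_-$ and $w_+$. It is connected by Theorem \ref{thm:simplex}(ii), and is therefore the whole arc.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, {\it Trudy Moskov. Mat. Ob\v s\v c.}, 23 (1970), 3--36.

\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang and M. Zhou, A counterexample for the principal eigenvalue of an elliptic operator with large advection, arXiv:2311.06475.

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, {\it Comm. Math. Phys.}, 253 (2005), 451--480.

\bibitem{BK} K. Bogdan and T. Komorowski, Principal eigenvalue of the fractional Laplacian with a large incompressible drift, arXiv:1309.6454.

\bibitem{CC} R. S. Cantrell and C. Cosner, {\it Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.

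\bibitem{CH} J.-R. Chazottes and M. Hochman, On the zero-temperature limit of Gibbs states, {\it Comm. Math. Phys.}, 297 (2010), 265--281.

\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Diffusion and mixing in fluid flow, {\it Ann. of Math.}, 168 (2008), 643--674.

\bibitem{Daners} D. Daners, Domain perturbation for linear and semi-linear boundary value problems, in {\it Handbook of Differential Equations: Stationary Partial Differential Equations}, Vol. VI, Elsevier, 2008, 1--81.

\bibitem{FHPS} B. Franke, C.-R. Hwang, H.-M. Pai and S.-J. Sheu, The behavior of the spectral gap under growing drift, {\it Trans. Amer. Math. Soc.}, 362 (2010), 1325--1350.

\bibitem{FS} B. Franke and S.-J. Sheu, A generic approach to homogenization of a diffusion driven by growing incompressible drift, arXiv:2405.08369.

\bibitem{FrS} L. Friedlander and M. Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow strip, {\it Israel J. Math.}, 170 (2009), 337--354.

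\bibitem{GGP} T. Godoy, J.-P. Gossez and S. Paczka, On the asymptotic behavior of the principal eigenvalues of some elliptic problems, {\it Ann. Mat. Pura Appl.}, 189 (2010), 497--521.

\bibitem{GLZ} Y. Guo, Y. Lou and H. Zhang, Asymptotic behavior of the principal eigenvalue problems with large divergence-free drifts, arXiv:2601.12342.

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LL} S. Liu and Y. Lou, Monotonicity of principal eigenvalue for elliptic operators with incompressible flow: A functional approach, arXiv:1709.05606.

\bibitem{Schaefer} H. H. Schaefer, {\it Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Simon} B. Simon, Semiclassical analysis of low lying eigenvalues. IV. The flea on the elephant, {\it J. Funct. Anal.}, 63 (1985), 123--136.

\bibitem{SW} A.-S. Sznitman and K. Widmayer, On large drift enhancement for the relaxation time of averages, arXiv:2610.12425.

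\bibitem{Zlatos} A. Zlato\v s, Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows, {\it Arch. Ration. Mech. Anal.}, 195 (2010), 441--453.

\end{thebibliography}

\end{document}
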